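# Uniform irreducibility of spaces of parabolic reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a principal $G$-bundle on a curve of genus $g\ge1$, in any characteristic. Holla proved that the reductions of $E$ to a parabolic subgroup form an irreducible space once the degree exceeds an unspecified bound depending on $E$. We show that for Borel subgroups the bound $8g$ works for every $G$ and every $E$, and we determine exactly when the space is non-empty. For any parabolic subgroup and any degree, the sufficiently free reductions form at most one irreducible family, again with a bound independent of $E$. We deduce an effective form of Holla's theorem, together with normality and local factoriality.

## 1. Introduction

### Notation

Let $C$ be a smooth connected projective curve of genus $g\ge1$ over an algebraically closed field $k$. Let $G$ be a connected reductive group with maximal torus $T$, positive roots $\Phi^+$ and simple roots $\Delta$. Let $B^+$ be the Borel subgroup with the positive roots and $B$ the one with the **negative** roots. We use $\rho,\rho^\vee,w_0$ as usual, and $\omega_\alpha\in\mathbb Q\Delta$ denotes a fundamental weight. Let $h-1$ be the largest height of a root, so that $h$ is the Coxeter number when $G$ is simple. For coweights, $\lambda\le\mu$ means that $\mu-\lambda$ is a sum of simple coroots.

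A $B$- or $B^+$-bundle $F$ gives a line bundle $F(\chi)$ for each $\chi\in X^*(T)$. Its degree $\deg F\in X_*(T)$ is defined by $\langle\deg F,\chi\rangle=\deg F(\chi)$. For a $G$-bundle $E$, write
$$E\preceq\beta\quad\text{if every $B^+$-reduction of $E$ has degree}\le\beta .$$

Let $P\supset B$ be a parabolic subgroup with Levi subgroup $L\supset T$, whose simple roots are $I\subset\Delta$. The *degree* of a section $\sigma$ of $E/P\to C$ is the class $\theta\in\pi_1(L)=X_*(T)/\mathbb ZI^\vee$ of its Levi bundle. For fixed $E$ this is equivalent to the numerical type of [Ho]. Sections of degree $\theta$ form a quasi-projective scheme $\operatorname{Sec}^\theta(E/P)$. Let $T_\sigma$ be the pull-back by $\sigma$ of the vertical tangent bundle. The *expected dimension* is
$$d(\theta)=\deg T_\sigma+(1-g)\dim G/P.$$
Call $\sigma$ **$m$-free** if $H^1(C,T_\sigma(-D))=0$ for every effective divisor $D$ of degree $m$.

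### Previous results

Holla [Ho, §5] proved that for each $E$ there is an $N$ with the following property. Suppose $\langle\theta,\chi\rangle\ge N$ for every non-trivial character $\chi$ of $P$ that is a non-negative combination of simple roots. Then $\operatorname{Sec}^\theta(E/P)$, if non-empty, is irreducible and generically smooth of dimension $d(\theta)$. This extended results of Harder [Ha] for Borel subgroups over finite fields and of Popa–Roth [PR] for Quot schemes. The proof uses Eisenstein series and gives no value for $N$.

Later results treat particular groups, including the Quot compactifications, in degrees sufficiently large in terms of the bundle. Cheong–Choe–Hitching [CCH] proved irreducibility of Lagrangian Quot schemes. Gangopadhyay–Sebastian [GS] proved that Quot schemes are normal, locally factorial local complete intersections. Rasul–Sebastian [RS] treated certain nested Quot schemes.

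For $g=1$ and $E$ trivial, Pasquier–Perrin [PP] gave explicit bounds for minuscule varieties, quadrics and most adjoint varieties. In those cases their bounds are smaller than ours. For general $G$, $g$ and $E$, I know of no earlier explicit bound, and no earlier bound independent of $E$.

### New results

**Theorem A.** *Let $\beta\in X_*(T)$ satisfy $\langle\beta,\alpha\rangle\ge8g$ for all $\alpha\in\Delta$, and let $E$ be any $G$-bundle. Then $\operatorname{Sec}^\beta(E/B)$ is non-empty if and only if $E\preceq\beta$. In that case it is smooth and irreducible of dimension $d(\beta)$.*

The bound is independent of the bundle, the group and the characteristic. For example, let $V$ be a vector bundle of rank $n$, and let $\sum b_i=\deg V$ with $b_i-b_{i+1}\ge8g$. Complete flags in $V$ with successive quotients of degrees $b_n,\dots,b_1$ exist exactly when, for each $i$, all rank $i$ subbundles have degree at most $b_1+\dots+b_i$. They then form a smooth irreducible variety.

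**Theorem B.** *For any $E$, $P$ and $\theta$, the $7g(h-1)$-free sections form a smooth open subscheme of $\operatorname{Sec}^\theta(E/P)$ that is irreducible or empty. In particular, all sections of degree $\theta$ with $\mu_{\min}(T_\sigma)\ge7gh$ lie in one irreducible component.*

No dominance condition is imposed on $\theta$ here. This is a uniform uniqueness statement of the kind predicted by the geometric Manin conjecture [LT].

For $\alpha\in\Delta\smallsetminus I$, let $\bar\alpha$ be the unique element of $\alpha+\mathbb QI$ orthogonal to $I^\vee$. Let $w$ be the number of positive roots of $L$. Let $\ell\in\{1,2,3\}$ be the largest edge multiplicity in the Dynkin diagram, with $\ell=1$ in the simply laced case.

**Theorem C.** *Let $r\ge0$ be an integer. Suppose that $\operatorname{Sec}^\theta(E/P)$ is non-empty and that*
$$\langle\theta,\bar\alpha\rangle\ \ge\ 8gh+\frac{\ell}{2}\bigl(h^1(C,\operatorname{ad}E)+ghw+r\bigr)\qquad\text{for all }\alpha\in\Delta\smallsetminus I.$$
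*Then $\operatorname{Sec}^\theta(E/P)$ is an integral local complete intersection of dimension $d(\theta)$, and its singular locus has codimension greater than $r$. It is normal if $r\ge1$, and locally factorial if $r\ge3$.*

The sum of the roots in $\alpha+\mathbb ZI$ is a character of $P$ of the form $c\bar\alpha$, with $1\le c\le\dim G/P$. So Holla's theorem holds with $N$ equal to $\dim G/P$ times the displayed bound.

In §8 we show that $8g$ cannot be replaced by $2g-2$ in Theorem A. We also show that the coefficient of $h^1(\operatorname{ad}E)$ in Theorem C is optimal for $GL_3$.

### Method

We first prove irreducibility for a *general* bundle, by parametrizing pairs of reductions. For an arbitrary $E$ there are then two cases. Either $E$ is unstable enough that the problem passes to a Levi subgroup, or Hecke modifications of bounded size turn $E$ into a general bundle.

Several ingredients come from elsewhere. The parametrization in §3 is a form of the standard coordinates on Zastava spaces [FM, BFGM]. Avoiding codimension two and projecting to a smaller flag variety is Perrin's method (see [PP]). The use of instability beyond $2g-2$ follows reduction theory as in [DG]. Modifying Borel bundles is in the spirit of [DS], and parametrizing bundles by Hecke modifications goes back to Tyurin (see [Wo]).

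## 2. Preliminaries

We use the following standard facts.

**(F1)** Near $\sigma$, the scheme of sections is cut out by $h^1(T_\sigma)$ equations in a smooth scheme of dimension $h^0(T_\sigma)$. If $H^1(T_\sigma)=0$, then $\operatorname{Bun}_P\to\operatorname{Bun}_G$ is smooth at $\sigma$. If $H^1(T_\sigma(-D))=0$, then restriction of sections to $D$ is smooth at $\sigma$. See [Ko, I.2, II.1, II.3].

Being $m$-free is an open condition. By Serre duality it holds if $\mu_{\min}(T_\sigma)>m+2g-2$. For a $B$-reduction $\sigma$, the bundle $T_\sigma$ is filtered by the line bundles $\sigma(\gamma)$, $\gamma\in\Phi^+$. In particular, all sections in Theorem A are $2$-free.

**(F2)** Every $G$-bundle has Borel reductions, and their degrees all have the same class in $\pi_1(G)$. This class indexes the irreducible components of the smooth stack $\operatorname{Bun}_G$ ([DS]; [Ho, §3]). Every quasi-compact open substack of $\operatorname{Bun}_G$ is a quotient of a finite type scheme by a smooth connected group.

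**(F3)** Let $Q=M\ltimes U$ be a parabolic subgroup. Then $U$ has a filtration by normal subgroups of $Q$ whose graded pieces $\mathfrak u_i$ are $M$-modules, with the roots of $U$ as weights. Let $E_M$ be an $M$-bundle with $H^1(C,E_M(\mathfrak u_i))=0$ for all $i$. Then the fibre of $\operatorname{Bun}_Q\to\operatorname{Bun}_M$ over $E_M$ is the classifying stack of a smooth connected unipotent group $\Gamma$.

Indeed, this fibre classifies torsors under the twisted group $E_M(U)$. By induction on the filtration, families of such torsors are trivial locally on the parameter scheme, and $\Gamma=H^0(C,E_M(U))$ is an iterated extension of the vector groups $H^0(C,E_M(\mathfrak u_i))$.

**(F4)** A general line bundle $\mathcal L$ of degree at least $g-1$ has $H^1(\mathcal L)=0$. If the degree is at least $g+3$, then $H^1(\mathcal L(-D))=0$ for all effective $D$ of degree $2$. For each root $\gamma$, the map $\operatorname{Bun}_T^\beta\to\operatorname{Pic}^{\langle\beta,\gamma\rangle}$ is surjective. Hence, if $\langle\beta,\alpha\rangle\ge g+3$ for all $\alpha\in\Delta$, a $B$-reduction of degree $\beta$ with general $T$-bundle is $2$-free.

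**Lemma 2.1.** *For each dominant character $\chi$, the numbers $\langle\deg\tau,\chi\rangle$ are bounded above as $\tau$ ranges over the $B^+$-reductions of $E$. Some $B^+$-reduction has degree $\delta$ with $\langle\delta,\alpha\rangle\ge-g$ for all $\alpha\in\Delta$.*

*Proof.* Let $V_\chi$ be the irreducible representation of highest weight $\chi$. Then $\tau(\chi)$ is a line subbundle of $E(V_\chi)$, which gives the bound.

Choose $\tau$, of degree $\delta$, with $\langle\delta,2\rho\rangle$ maximal. Fix $\alpha\in\Delta$. The $B^+$-reductions that induce the same reduction as $\tau$ to the minimal parabolic of $\alpha$ are the sections of a ruled surface. Such a section has degree $\delta+j\alpha^\vee$ for some $j\in\mathbb Z$, and self-intersection $-\langle\delta,\alpha\rangle-2j$. So $\tau$ has minimal self-intersection. By Nagata's theorem [Na], this minimum is at most $g$. ∎

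## 3. Simple pairs

Let $Q=M\ltimes U\supset B^+$ be a parabolic subgroup, where $M\supset T$ has simple roots $J$. Put $B_M=B\cap M=B\cap Q$. The open $Q$-orbit in $G/B$ is $\Omega=Q/B_M$.

For $\alpha\in\Delta\smallsetminus J$, let $P_\alpha\supset B$ be the minimal parabolic and $U_\alpha$ the root subgroup. Then
$$H_\alpha:=Q\cap P_\alpha=U_\alpha\rtimes B_M .$$
This group acts on $P_\alpha/B=U_\alpha\cup\{\infty\}$ by affine transformations, with $B_M$ acting through the character $\alpha$. The open set
$$\Omega_\alpha=QP_\alpha/B=Q\times^{H_\alpha}(P_\alpha/B)$$
is the union of $\Omega$ and the smooth divisor $Z_\alpha=Qs_\alpha B/B$ at infinity. The $Z_\alpha$ are disjoint. By the Bruhat decomposition, the complement of $\Omega'=\Omega\cup\bigcup Z_\alpha$ has codimension at least two.

A **simple pair** is a $Q$-bundle $E_Q$ together with a section $\sigma$ of $E_Q(G/B)$ that lies in $E_Q(\Omega')$ and is transverse to each $E_Q(Z_\alpha)$. This is an open condition.

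**Proposition 3.1.** *The stack of simple pairs is isomorphic to the stack of the following data:*

- *a $B_M$-bundle $F$;*
- *disjoint reduced divisors $D_\alpha\subset C$, for $\alpha\in\Delta\smallsetminus J$;*
- *nowhere vanishing sections $v_\alpha$ of $F(\alpha)(D_\alpha)|_{D_\alpha}$.*

*Here $F$ is a reduction $\sigma_M$ of $E_M=E_Q/U$, the bundle $T_{\sigma_M}$ is a quotient of $T_\sigma$, and*
$$\deg\sigma=\deg F+\sum_\alpha(\deg D_\alpha)\,\alpha^\vee.\tag{1}$$

*Proof.* Given a family of simple pairs, let $D_\alpha$ be the preimage of $E_Q(Z_\alpha)$. It is a relative divisor, étale over the base. Both kinds of data glue in the Zariski topology, so it suffices to identify them compatibly on open sets meeting at most one $D_\alpha$.

Where $\sigma$ lies in $\Omega$, the pair is the same as a $B_M$-bundle. Where $\sigma$ lies in $\Omega_\alpha$, the pair is the same as an $H_\alpha$-bundle with a section of the associated $\mathbb P^1$-bundle. An $H_\alpha$-bundle is a $B_M$-bundle $F$ together with a torsor $A$ under $F(\alpha)$, and the $\mathbb P^1$-bundle is the completion of $A$.

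A section meeting infinity exactly in $D_\alpha$ is a trivialization of the induced $F(\alpha)(D_\alpha)$-torsor whose polar part vanishes nowhere. By the sequence
$$0\to F(\alpha)\to F(\alpha)(D_\alpha)\to F(\alpha)(D_\alpha)|_{D_\alpha}\to0,$$
giving $A$ with such a trivialization is equivalent to giving the polar part $v_\alpha$. Away from $D_\alpha$ this agrees with the first description. This proves the isomorphism.

The maps $\Omega_\alpha\to Q/H_\alpha\to M/B_M$ glue to a smooth $Q$-equivariant map $\Omega'\to M/B_M$. It takes $\sigma$ to $\sigma_M$, so $T_\sigma\to T_{\sigma_M}$ is surjective.

Near a point of $D_\alpha$, the section of $A$ is $1/t$ for a uniformizer $t$. The identity
$$\begin{pmatrix}0&1\\-1&t\end{pmatrix}=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix}\begin{pmatrix}1&0\\-t^{-1}&1\end{pmatrix}$$
in the $SL_2$ of $\alpha$ shows that $\sigma(\chi)=F(\chi)\bigl(\sum\langle\alpha^\vee,\chi\rangle D_\alpha\bigr)$. This gives (1). ∎

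For fixed degrees of the $D_\alpha$, the stack in Proposition 3.1 is smooth and surjective over $\operatorname{Bun}_{B_M}$, with irreducible fibres. The fibres are open subsets of vector bundles over products of symmetric powers of $C$.

**Lemma 3.2.** *Fix a $Q$-reduction $E_Q$ of $E$. The sections forming a simple pair with $E_Q$ are dense among the $2$-free sections of $E/B$.*

*Proof.* Let $S$ be a component of the $2$-free locus. By (F1), the evaluation map from $S\times C$ to the space of $1$-jets of sections of $E/B$ is smooth. The jets based outside $E_Q(\Omega')$, or tangent to some $E_Q(Z_\alpha)$, form a set of codimension at least two. Its preimage has dimension at most $\dim S-1$, so it does not dominate $S$. ∎

Taking $Q=B^+$ in Lemma 3.2 and (1) gives the following.

**Corollary 3.3.** *If $E/B$ has a $2$-free section of degree $\beta$, then $E\preceq\beta$.*

**Corollary 3.4.** *Fix $\beta$, and let $E$ be general in the corresponding component of $\operatorname{Bun}_G$. Then the $2$-free locus of $\operatorname{Sec}^\beta(E/B)$ is irreducible or empty. It is non-empty if $\langle\beta,\alpha\rangle\ge g+3$ for all $\alpha\in\Delta$.*

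*Proof.* Let $\mathcal U\subset\operatorname{Bun}_B^\beta$ be the $2$-free locus. It is smooth over $\operatorname{Bun}_G$, so its image is open. The last assertion follows from (F4).

Assume $\mathcal U\neq\emptyset$, and let $\mathcal Z=\mathcal U\times_{\operatorname{Bun}_G}\mathcal U$. Conjugating by $w_0$, regard the first factor as consisting of $B^+$-bundles of degree $w_0\beta$. By Lemma 3.2, the simple pairs for $Q=B^+$ are dense in $\mathcal Z$. For these pairs, $F$ lies in the irreducible stack $\operatorname{Bun}_T^{w_0\beta}$, and (1) determines each $\deg D_\alpha$. By Proposition 3.1 they form an open substack of an irreducible stack. Hence $\mathcal Z$ is irreducible.

By (F2), write a dense open substack of the component as a quotient of an irreducible variety $S$ by a smooth connected group. The pull-back of $\mathcal Z$ to $S$ is again irreducible. So the generic fibre $Y$ of $\mathcal U_S\to S$ has $Y\times_{k(S)}Y$ irreducible.

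The Galois group therefore acts transitively on ordered pairs of geometric components of $Y$. It preserves the diagonal, so there is only one component. Thus $Y$ is geometrically irreducible, and so is the general fibre. ∎

**Corollary 3.5.** *Let $E_Q$ be a reduction of $E$ with $H^1(E_M(\mathfrak u_i))=0$ for all $i$. Fix $\beta_M\in X_*(T)$ and integers $j_\alpha\ge0$. Let $Y$ be the scheme of sections $\sigma$ forming a simple pair with $E_Q$, with $\deg\sigma_M=\beta_M$ and $\deg D_\alpha=j_\alpha$. Then*
$$Y\to\operatorname{Sec}^{\beta_M}(E_M/B_M)$$
*is smooth and surjective, with irreducible fibres.*

*Proof.* Let $Y'$ be the fibre over $E_M\in\operatorname{Bun}_M$ of the stack of simple pairs with these degrees. By Proposition 3.1, the map $Y'\to\operatorname{Sec}^{\beta_M}(E_M/B_M)$ has the stated properties. By (F3), the map $Y\to Y'$ is a base change of $\operatorname{Spec}k\to[\operatorname{Spec}k/\Gamma]$. It is therefore a torsor under the smooth connected group $\Gamma$. ∎

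## 4. A dichotomy

**Proposition 4.1.** *Every $G$-bundle $E$ satisfies at least one of the following.*

1. *It has a reduction $E_Q$ to a maximal proper parabolic $Q\supset B^+$ with $H^1(E_M(\mathfrak u_i))=0$ for all $i$.*
2. *The degree $\delta$ of every $B^+$-reduction satisfies $\langle\delta,\omega_\alpha\rangle\le(2g-2)\langle\rho^\vee,\omega_\alpha\rangle$ for all $\alpha\in\Delta$.*

*Proof.* We use two published results. In characteristic $p$, some Frobenius pull-back of $E$ has a canonical reduction with strongly semistable Levi bundle [La, Theorem 5.1]. A strongly semistable bundle (semistable, in characteristic zero) induces a semistable vector bundle in any representation in which the connected centre acts by scalars [RR, Theorems 3.18 and 3.23].

These give:

- an iterated Frobenius map $f:C'\to C$ of degree $q$, with $f$ the identity in characteristic zero;
- a reduction of $f^*E$ to a parabolic $R\supset B^+$;
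- a dominant rational coweight $\nu$, central in the Levi subgroup of $R$.

They have the property that an irreducible $R$-module with a weight $\chi$ induces a semistable bundle of slope $q\langle\nu,\chi\rangle$. For an arbitrary $R$-module, the Harder–Narasimhan slopes of the induced bundle therefore lie between the least and greatest values of $q\langle\nu,\chi\rangle$ on its weights.

Apply this to $V_\chi$ and the line subbundle $f^*\tau(\chi)$, for a $B^+$-reduction $\tau$. We get $\langle\deg\tau,\chi\rangle\le\langle\nu,\chi\rangle$ for all dominant $\chi$. Each $\omega_\alpha$ is a non-negative combination of simple roots. So alternative 2 holds if $\langle\nu,\alpha\rangle\le2g-2$ for all $\alpha\in\Delta$.

Otherwise, choose $\alpha$ with $c=\langle\nu,\alpha\rangle>2g-2$. Let $Q\supset R$ be the maximal parabolic with $J=\Delta\smallsetminus\{\alpha\}$. We obtain a map $s:C'\to E/Q$ over $C$ with
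$$\mu_{\max}(s^*T_{\rm vert})\le-qc.$$

Suppose $q>1$. Then $df=0$, so $ds$ maps $T_{C'}$ into $s^*T_{\rm vert}$. Since $\deg T_{C'}=2-2g>-qc$, we have $ds=0$. Thus $s$ factors through Frobenius, and the resulting map satisfies the displayed inequality with $q/p$ in place of $q$. Repeating, we descend $s$ to a reduction $E_Q$ of $E$.

Every root $\gamma$ of $U$ has $\langle\nu,\gamma\rangle\ge c$. Hence $\mu_{\min}(f^*E_M(\mathfrak u_i))\ge qc$, and so $\mu_{\min}(E_M(\mathfrak u_i))\ge c>2g-2$. Serre duality gives alternative 1. ∎

## 5. Hecke modifications

In this section $G$ is adjoint. At a point $x\in C$, write $O=k[[t]]$ for the completed local ring. A *modification* of $E$ at $x$ is a $G$-bundle with an isomorphism to $E$ away from $x$. For dominant $\lambda$, it has *type* $\lambda$ if it is trivialized over $O$ by $e\,t^\lambda$, for some trivialization $e$ of $E$ over $O$.

Modifications of type $\lambda$ form a copy of the smooth irreducible orbit $\operatorname{Gr}^\lambda$ in the affine Grassmannian. Its tangent space at $t^\lambda$ is
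$$\bigoplus_{\gamma>0}\mathfrak g_\gamma\otimes O/t^{\langle\lambda,\gamma\rangle}.$$
Its closure contains $\operatorname{Gr}^\mu$ for every dominant $\mu\le\lambda$ [Zh, §2.1].

Fix $x_0\in C$ and dominant coweights $\lambda_0,\dots,\lambda_n$, with sum $\lambda$. Let $X$ be the variety of tuples $(x_1,\dots,x_n)$ of distinct points of $C\smallsetminus\{x_0\}$. Let $\mathcal H\to X$ parametrize modifications of $E$ of type $\lambda_i$ at $x_i$, for $0\le i\le n$. It is a smooth irreducible variety carrying a family of $G$-bundles $E_y$.

A $B$-reduction $\sigma$ determines such modifications: at $x_i$, use $e\,t^{\lambda_i}$ with $e$ a trivialization of the $B$-bundle $\sigma$. The choice of $e$ does not matter, because $t^{-\lambda_i}B(O)t^{\lambda_i}\subset B(O)$. We obtain a morphism over $X$,
$$\kappa:\operatorname{Sec}^\beta(E/B)\times X\to\mathcal H.$$
We also obtain a $B$-reduction $\sigma'$ of the modified bundle, equal to $\sigma$ away from the $x_i$. It satisfies
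$$\sigma'(\chi)=\sigma(\chi)\Bigl(-\sum_i\langle\lambda_i,\chi\rangle x_i\Bigr),\qquad\deg\sigma'=\beta-\lambda.\tag{2}$$
In the trivialization $e$ at $x_i$,
$$T_{\sigma'}=\bigoplus_{\gamma>0}t^{\langle\lambda_i,\gamma\rangle}\mathfrak g_\gamma\otimes O\ \subset\ \bigoplus_{\gamma>0}\mathfrak g_\gamma\otimes O=T_\sigma.\tag{3}$$

**Lemma 5.1.**

(a) *If $H^1(T_{\sigma'})=0$, then $\kappa$ is smooth at $(\sigma,x)$.*

(b) *The map $\sigma\mapsto\sigma'$ identifies $\kappa^{-1}(y)$ with an open subscheme of $\operatorname{Sec}^{\beta-\lambda}(E_y/B)$. This subscheme is defined by requiring each $\sigma'(x_i)$ to lie in a certain dense open subset of the fibre over $x_i$.*

*Proof.* (a) Since $T_\sigma/T_{\sigma'}$ is torsion, $H^1(T_\sigma)=0$, and the source is smooth. By (3), the differential of $\kappa$ relative to $X$ is $H^0(T_\sigma)\to H^0(T_\sigma/T_{\sigma'})$. This is surjective.

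(b) The question is local at each $x_i$; write $\mu=\lambda_i$. Choose a trivialization $e$ of $E$ such that $e\,t^\mu$ trivializes $E_y$. Write $\sigma=e\,aB$ with $a\in G(O)$. Then $\sigma$ gives the modification $y$ at $x_i$ exactly when $a'=t^{-\mu}at^\mu$ lies in $G(O)$. In that case $\sigma'=(e\,t^\mu)a'B$.

Let $R\supset B^+$ be the parabolic with roots $\{\gamma:\langle\mu,\gamma\rangle\ge0\}$. The group $G(O)\cap t^{-\mu}G(O)t^\mu$ contains $R(O)$ and reduces to $R$ modulo $t$. So $\sigma'(x_i)$ lies in the open orbit $RB/B$.

Conversely, suppose $\sigma'(x_i)\in RB/B$. Since $R\to G/B$ is smooth, we can write $\sigma'=(e\,t^\mu)a'B$ with $a'\in R(O)$. Then $a=t^\mu a't^{-\mu}\in G(O)$ gives the required $\sigma$. These formulas also hold in families, locally on the base, so the two constructions are inverse morphisms. ∎

From now on, **$\lambda_1,\dots,\lambda_n$ is the list of fundamental coweights, each repeated $2g-1$ times.** The simple roots identify $T$ with $\mathbb G_m^\Delta$, and the Abel map on $C^{2g-1}$ is surjective. So (2) shows that, for fixed $\sigma$, the map $X\to\operatorname{Bun}_T^{\beta-\lambda}$ sending $x$ to the $T$-bundle of $\sigma'$ is dominant.

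**Proposition 5.2.** *Suppose $E$ satisfies alternative 2 of Proposition 4.1. Then $\lambda_0$ can be chosen so that $\langle\lambda,\alpha\rangle\le7g-4$ for all $\alpha\in\Delta$, and $\mathcal H$ dominates a component of $\operatorname{Bun}_G$.*

*Proof.* For dominant $\eta$, the rule $e\mapsto e\,t^{-\eta}$ at a point $x$ is a well-defined modification of $B^+$-bundles. It replaces $F(\chi)$ by $F(\chi)(\langle\eta,\chi\rangle x)$. On the induced $G$-bundles it has type $-w_0\eta$, and its inverse has type $\eta$.

*Step 1: modify $E$ to a split bundle.* By Lemma 2.1, choose a $B^+$-reduction $\tau$ of degree $\delta$ with all $\langle\delta,\alpha\rangle\ge-g$. For $x\in X$, modify $\tau$ at $x_1,\dots,x_n$ using $\eta_i=-w_0\lambda_i$, and call the result $\tau_x$. The $\eta_i$ are a permutation of $\lambda_1,\dots,\lambda_n$. So $\tau_x$ has degree
$$\delta_1=\delta+(2g-1)\rho^\vee,\qquad\text{with }\langle\delta_1,\alpha\rangle\ge g-1,$$
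and its $T$-bundle varies dominantly with $x$.

By (F4), there is a dense open $\mathcal V\subset\operatorname{Bun}_T^{\delta_1}$ such that every $F\in\mathcal V$ is the $T$-bundle of some $\tau_x$ and has $H^1(F(\gamma))=0$ for all $\gamma>0$. By (F3), every $B^+$-bundle whose $T$-bundle lies in $\mathcal V$ is isomorphic to some $\tau_x$.

*Step 2: modify a general bundle to one of the same split bundles.* The coweight $\mu=\delta+(3g-2)\rho^\vee$ is dominant. Consider the $B^+$-bundles $F'$ of degree $\delta_1-\mu=-(g-1)\rho^\vee$ such that:

- $H^1(F'(-\gamma))=0$ for all $\gamma>0$;
- the modification of $F'$ by $t^{-\mu}$ at $x_0$ has its $T$-bundle in $\mathcal V$.

Both are non-empty open conditions on the $T$-bundle of $F'$. By the first condition and (F1), the $G$-bundles induced by these $F'$ form a non-empty open substack of $\operatorname{Bun}_G$. By the second condition and Step 1, each of them is a modification of $E$ of types $\mu,\lambda_1,\dots,\lambda_n$ at $x_0,x_1,\dots,x_n$, for some $x\in X$.

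*Step 3: replace $\mu$ by a coweight that is small on every simple root.* Alternative 2 gives
$$\langle\mu,\omega_\alpha\rangle\le(5g-4)\langle\rho^\vee,\omega_\alpha\rangle\qquad(\alpha\in\Delta).$$
Every class in $\pi_1(G)$ has a representative $\varepsilon$ that is zero or minuscule on each simple factor, so that $0\le\langle\varepsilon,\alpha\rangle\le1$. Choose $\varepsilon$ so that
$$\lambda_0=(5g-4)\rho^\vee+\varepsilon$$
has the same class as $\mu$. Then $\lambda_0-\mu$ is an integer combination of simple coroots with non-negative coefficients, so $\mu\le\lambda_0$.

Replace $\operatorname{Gr}^{\lambda_0}$ by its closure in the definition of $\mathcal H$. The result is an irreducible variety containing $\mathcal H$ as a dense open subset. By Step 2 it dominates a component of $\operatorname{Bun}_G$, and hence so does $\mathcal H$. Finally, $\lambda=(7g-5)\rho^\vee+\varepsilon$, which gives the bound. ∎

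## 6. Proofs of Theorems A and B

Smoothness and the dimension follow from (F1). The necessity of $E\preceq\beta$ in Theorem A is Corollary 3.3. Put $m=7g(h-1)$.

We prove the rest of Theorem A, and Theorem B for $P=B$, by induction on the semisimple rank. Both are trivial for a torus, so assume $h\ge2$. For Theorem A let $S=\operatorname{Sec}^\beta(E/B)$. For Theorem B let $S$ be the $m$-free locus of this scheme. In both cases $S$ is smooth and consists of $2$-free sections. We apply Proposition 4.1.

### Case 1: alternative 1 holds

Let $J=\Delta\smallsetminus\{\alpha\}$ be the set of simple roots of $M$.

*Irreducibility.* Suppose $S\neq\emptyset$. By Lemma 3.2, the sections forming a simple pair with $E_Q$ are a dense open subset $S^\circ\subset S$. For $\sigma\in S^\circ$, equation (1) gives
$$\deg\sigma_M=\beta_M:=\beta-j\alpha^\vee,\qquad j=\deg D_\alpha\ge0.$$
The integer $j$ does not depend on $\sigma$, since $\beta_M$ has the class of $E_M$ in $\pi_1(M)$.

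For Theorem A, we have $\langle\beta_M,\gamma\rangle\ge\langle\beta,\gamma\rangle\ge8g$ for all $\gamma\in J$. For Theorem B, the section $\sigma_M$ is $m$-free because $T_{\sigma_M}$ is a quotient of $T_\sigma$, and $h$ does not increase on passing to $M$.

In both cases, by induction, all the $\sigma_M$ lie in one irreducible open subset of $\operatorname{Sec}^{\beta_M}(E_M/B_M)$. By Corollary 3.5 its preimage in $Y$ is irreducible. This preimage contains $S^\circ$ as an open subset, so $S$ is irreducible.

*Existence in Theorem A.* Suppose $E\preceq\beta$. Every reduction of $E_M$ to $B^+\cap M$ gives a $B^+$-reduction of $E$ of the same degree $\delta$, so $\delta\le\beta$. Let $j\ge0$ be the coefficient of $\alpha^\vee$ in $\beta-\delta$. By (F2) for $M$, it is independent of the reduction.

Thus $E_M\preceq\beta_M=\beta-j\alpha^\vee$ for the group $M$. By induction $\operatorname{Sec}^{\beta_M}(E_M/B_M)$ is non-empty. Corollary 3.5 now gives $S\neq\emptyset$.

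### Case 2: alternative 2 holds

We may assume that $\beta$ has the class of $E$ in $\pi_1(G)$, since otherwise $S$ is empty and $E\not\preceq\beta$. Passing to the adjoint group then changes neither $S$ nor alternative 2, because the coroot lattice injects into the adjoint coweight lattice. So assume $G$ is adjoint, and take $\mathcal H$ as in Proposition 5.2.

Let $W\subset S\times X$ be the open set on which $\sigma'$ is $2$-free. We claim that $W$ is dense.

For Theorem A, we have $\langle\beta-\lambda,\alpha\rangle\ge g+4$ for all $\alpha\in\Delta$. For any $\sigma$ and general $x$, the $T$-bundle of $\sigma'$ is general. So $\sigma'$ is $2$-free by (F4).

For Theorem B, split $T_\sigma$ and $T_{\sigma'}$ according to the simple factors of $G$. Take a factor with highest root $\tilde\gamma$, and put $D=\sum_i\langle\lambda_i,\tilde\gamma\rangle x_i$. By (3), its summand of $T_{\sigma'}$ contains its summand of $T_\sigma(-D)$, with torsion quotient. Moreover
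$$\deg D\le(7g-4)(h-1)\le m-2.$$
So $\sigma'$ is always $2$-free. This proves the claim.

*Irreducibility.* By Lemma 5.1(a), the map $\kappa:W\to\mathcal H$ is smooth, so every component of $W$ dominates $\mathcal H$. For general $y$, the bundle $E_y$ is general by Proposition 5.2. By Lemma 5.1(b) and Corollary 3.4, the fibre of $W$ over $y$ is then irreducible or empty. Distinct components of the smooth scheme $W$ are disjoint, so $W$ has at most one component. The same therefore holds for $S$.

*Existence in Theorem A.* Take $y$ general. By (2), applied to any Borel reduction of $E$, the bundle $E_y$ has the class of $\beta-\lambda$. By Corollary 3.4, the $2$-free sections of $E_y/B$ of degree $\beta-\lambda$ form a non-empty irreducible variety. Evaluation at each $x_i$ is smooth on this variety, so a general member satisfies the open conditions in Lemma 5.1(b). It corresponds to a section of $E/B$ of degree $\beta$.

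This completes the induction and proves Theorem A.

### Theorem B for arbitrary $P$

Let $\sigma_1,\sigma_2$ be $m$-free sections of degree $\theta$, with Levi bundles $E_1,E_2$. Choose a lift $\beta_0\in X_*(T)$ of $\theta$, and put $\beta=\beta_0+2c\rho_L^\vee$ for a large integer $c$. By Lemma 2.1 and (F2), we have $E_i\preceq\beta$ for the group $L$. We may also assume that $\langle\beta,\gamma\rangle\ge\max(8g,\,m+2g-1)$ for all $\gamma\in I$.

Theorem A for $L$ gives sections $\tau_i$ of $E/B$ of degree $\beta$ lying over $\sigma_i$. The kernel of $T_{\tau_i}\to T_{\sigma_i}$ is filtered by line bundles of degree at least $m+2g-1$. So both $\tau_i$ lie in the $m$-free locus of $\operatorname{Sec}^\beta(E/B)$, which is irreducible.

The image of this locus consists of $m$-free sections and contains $\sigma_1$ and $\sigma_2$. Hence the $m$-free locus of $\operatorname{Sec}^\theta(E/P)$ is connected. Being smooth, it is irreducible. ∎

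## 7. Proof of Theorem C

Keep $m=7g(h-1)$, and put $a=h^1(C,\operatorname{ad}E)$. We show that the sections that are not $m$-free form a set of dimension less than $d(\theta)-r$. As in [Ho, §5], we count them by means of a further reduction.

Let $\sigma$ be such a section. Apply Lemma 2.1 to its Levi bundle. This refines $\sigma$ to a reduction $\tau$ to the Borel subgroup $B'=(B^+\cap L)R_u(P)$. Its degree $\delta$ lifts $\theta$ and satisfies $\langle\delta,\gamma\rangle\ge-g$ for all $\gamma\in I$.

The bundle $T_\sigma$ is filtered by line bundles of degrees $\langle\delta,\gamma\rangle$, where $\gamma$ runs over the positive roots outside $L$. If $\langle\delta,\alpha\rangle\ge8gh$ for all $\alpha\in\Delta\smallsetminus I$, these degrees would be at least $8gh-g(h-2)\ge7gh$, and $\sigma$ would be $m$-free. So $\langle\delta,\alpha\rangle<8gh$ for some $\alpha\in\Delta\smallsetminus I$.

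Put $\xi=\bar\alpha-\alpha\in\mathbb QI$. For $\gamma\in I$ we have $0\le\langle\gamma^\vee,\xi\rangle\le\ell$. Thus $\xi$ and $\ell\rho_L-\xi$ are $L$-dominant elements of $\mathbb QI$, and so are non-negative combinations of $I$. Also $\delta+g\rho_L^\vee$ is $L$-dominant, and $\langle\rho_L^\vee,2\rho_L\rangle\le hw$. The hypothesis on $\theta$ now gives
$$\frac\ell2(a+ghw+r)<\langle\delta,\xi\rangle\le\langle\delta+g\rho_L^\vee,\xi\rangle\le\ell\langle\delta+g\rho_L^\vee,\rho_L\rangle\le\frac\ell2\bigl(\langle\delta,2\rho_L\rangle+ghw\bigr).$$
Hence $\langle\delta,2\rho_L\rangle>a+r$.

The kernel of $T_\tau\to T_\sigma$ has rank $w$ and degree $-\langle\delta,2\rho_L\rangle$. Since $T_\tau$ is a quotient of $\operatorname{ad}E$, we have $h^1(T_\tau)\le a$. By Riemann–Roch,
$$0\le h^0(T_\tau)\le d(\theta)-\langle\delta,2\rho_L\rangle+(1-g)w+a<d(\theta)-r.$$
This bounds $\langle\delta,2\rho_L\rangle$ above, so only finitely many $\delta$ occur. It also bounds the dimension of the scheme of sections of $E/B'$ of each such degree. The images of these schemes cover the non-$m$-free locus, which therefore has dimension less than $d(\theta)-r$.

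By (F1), every component of $\operatorname{Sec}^\theta(E/P)$ has dimension at least $d(\theta)$. So the $m$-free locus is dense. By Theorem B, the scheme is irreducible of dimension $d(\theta)$, and it is smooth outside a closed set of codimension greater than $r$.

Since it has the expected dimension, (F1) shows that it is a local complete intersection. It is thus Cohen–Macaulay and generically reduced, hence reduced. For $r\ge1$ it is normal by Serre's criterion. For $r\ge3$ it is locally factorial, by Grothendieck's theorem that a complete intersection local ring that is factorial in codimension at most three is factorial [SGA2, XI, 3.14]. ∎

## 8. Sharpness

**The bound in Theorem A must be at least $2g-1$.** Let $g\ge2$, $G=GL_2$ and $\beta=(2g-2,0)$. Let $V$ be an extension $0\to K_C\to V\to\mathcal O_C\to0$. Then $V\preceq\beta$, and the line subbundles of degree $0$ are exactly the splittings. If the extension is non-split, there are none. If it is split, they form a space of dimension $g$, whereas $d(\beta)=g-1$. So the best bound lies between $2g-1$ and $8g$. We do not determine it.

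**The dependence on $E$ in Theorem C is necessary.** Let $V=\mathcal L^{\oplus2}\oplus\mathcal O_C$ with $\deg\mathcal L=b\ge2g$, and consider line subbundles of degree $0$. Those mapping non-trivially to $\mathcal O_C$ form an open set of dimension $2(b+1-g)$. Those contained in $\mathcal L^{\oplus2}$ form the closed complement, of dimension $2(b+1-g)+g-1$. So the space of sections is reducible.

Here $\langle\theta,\bar\alpha\rangle=b$ and $h^1(\operatorname{End}V)=2b+7g-2$. Letting $b\to\infty$ shows that, for $GL_3$, the coefficient $\ell/2=1/2$ of $h^1(\operatorname{ad}E)$ cannot be lowered. In particular, Theorem A does not extend to all parabolic subgroups with a bound independent of $E$.
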